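\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\de}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\na}{\nabla}
\newcommand{\vp}{\varphi}
\newcommand{\sm}{\smallsetminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf\Large Localization by several distributions and\\ rationality of Hermitian residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract\,:}
An action of a distribution of corank $q$ on a holomorphic vector bundle localizes the characteristic classes of degree $k>q$ at the singular set. We show that the residues change their nature at $k=2q+2$. We first prove a Bott type vanishing theorem for several distributions. It implies that, from this degree on, the Atiyah residues depend only on the bundle and the singular set, and not on the distribution or the action. We then prove that the residues of flat actions are rational in the same range in two cases: for line bundles with arbitrary singularities, and in every rank for a class of logarithmic actions. The latter result applies to all Hermitian actions singular along a compact normal crossing divisor transverse to the foliation. An example shows that independence and rationality both fail for every non-zero polynomial of degree $q<k\le 2q+1$. In particular this determines the exact range of rationality for the Camacho-Sad residues of invariant hypersurfaces.

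\section{Introduction}

Let a holomorphic distribution of corank $q$ act on a vector bundle $E$ away from a closed set $S$. The characteristic classes of $E$ of degree $k>q$ are then localized at $S$ and give rise to residues. For flat actions of foliations this takes place in de~Rham cohomology. The main examples are the residues of Baum and Bott \cite{BB}, where $E$ is the normal bundle of the foliation, and the Camacho-Sad residues (cf. \cite{CaS}, \cite{L}, \cite{LS}), where $E$ is the normal bundle of an invariant submanifold. For general actions the localization takes place in Dolbeault cohomology \cite{ABST}. For actions admitting a Hermitian connection, Corr\^ea and Suwa \cite{CSu} refined it to Bott-Chern cohomology and obtained the Hermitian residues. They point out that these depend a priori on the metric.

In the first degree $k=q+1$ the residues vary continuously with the action. Baum and Bott conjectured that their residues are rational for $k>q+1$. Corr\^ea and Seade \cite{CSe} recently proved this for $q=1$ and disproved it for every $q\ge2$. They also proved rationality for $k>3q$, and more generally for sums of products of two polynomials of degree greater than $q$. This argument gives no information on indecomposable polynomials, and in large rank such polynomials exist in large degree.

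Here we consider arbitrary actions and ask two questions. From which degree on do the residues no longer depend on the action? From which degree on are they rational? Our results give the same threshold $k=2q+2$ for both, whatever the rank.

The answer to the first question comes from a vanishing theorem (Theorem~\ref{several}). If distributions of coranks $q_1,\dots,q_m$ act on $E$ away from sets $S_1,\dots,S_m$, then every Atiyah class of degree at least $\sum(q_i+1)$ is localized at $\bigcap S_i$, compatibly with each of the $m$ given localizations. For a product of $m$ polynomials of degrees greater than $q_1,\dots,q_m$, such a class is furnished by the cup product. The point is that no factorization is needed, nor any integrability or flatness. Taking $S_1=S_2$, we find that the Atiyah residues of degree $k\ge 2q+2$ are invariants of the pair $(E,S)$ (Corollary~\ref{indep}). For line bundles the same holds in Bott-Chern cohomology (Theorem~\ref{lineBC}).

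As to the second question, the case of line bundles follows from the product argument of \cite{CSe} (Theorem~\ref{line}). In higher rank we use a different method. We modify $E$ along the singular set so as to shift the exponents of the action by integers. The residues of the modified bundles are the values of one polynomial, and Bott vanishing forces this polynomial to have a point of high multiplicity. A Galois argument then yields rationality for what we call split logarithmic actions (Theorem~\ref{split}). This applies to Hermitian residues along a transverse normal crossing divisor, with no growth condition on the action or the metric (Theorem~\ref{herm}). The Galois argument is an analogue in higher degree of \cite[Lemma 6.2]{CSe}, and the computation of Chern forms from logarithmic residues goes back to \cite{O} and \cite{EV}. All these results hold on arbitrary complex manifolds.

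The bound $2q+2$ is optimal, already for Hermitian Camacho-Sad actions on projective manifolds (Theorem~\ref{sharp}). For $q=1$ we obtain irrational residues in degree $3$, where the Baum-Bott residues are always rational.

We should say what is not achieved. One would like to have rationality in degrees $k\ge2q+2$ for every flat action, with arbitrary rank and arbitrary singularities. We do not prove this. In particular we do not settle the cases of degree $2q<k\le3q$ of the Baum-Bott problem that are left open in \cite{CSe}.

\medskip
The paper is arranged as follows. Section~\ref{secloc} recalls the three kinds of localization. Section~\ref{secvan} contains the vanishing theorem and the independence of residues. Line bundles are treated in Section~\ref{secline} and bundles of higher rank in Section~\ref{secrat}. The example, on a $\PP^1$-bundle over a product of elliptic curves, is given in Section~\ref{secex}.

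\section{Localization of characteristic classes}\label{secloc}

General references for this section are \cite{S}, \cite{ABST} and \cite{CSu}. Let $M$ be a connected complex manifold of dimension $n$ and $S$ a closed subset. We put $U_0=M\sm S$.

\paragraph{Relative cohomologies\,:}
The cohomology $H^r(M,U_0;\C)$ is computed by pairs $(\sigma_1,\sigma_{01})$ of an $r$-form on $M$ and an $(r-1)$-form on $U_0$, with the differential
\[
(\sigma_1,\sigma_{01})\mapsto(d\sigma_1,\ \sigma_1-d\sigma_{01}).
\]
Using $\dbar$ and forms of types $(p,r)$ and $(p,r-1)$ instead, we get $H^{p,r}_{\dbar}(M,U_0)$. A class in $H^{k,k}_{\rm BC}(M,U_0)$ is given by a closed $(k,k)$-form $\sigma_1$ on $M$ and a $(k-1,k-1)$-form $\sigma_{01}$ on $U_0$ with $\sigma_1=\dbar\de\sigma_{01}$. Such pairs are taken modulo those of the form $(\dbar\de\tau,\ \tau-\dbar\tau'-\de\tau'')$, with $\tau$ defined on $M$ and $\tau',\tau''$ on $U_0$.

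Suppose that $S$ is a compact analytic set. By triangulation, it has arbitrarily small compact neighborhoods $R$ for which the inclusion $M\sm R\subset U_0$ is a homotopy equivalence. We call them \emph{regular} and identify $H^*(M,U_0)$ with $H^*(M,M\sm R)$. Thus a closed form supported in $R$ defines a relative class. These spaces are finite dimensional, and Alexander duality identifies $H^{2k}(M,U_0)$ with $H_{2n-2k}(S)$. A class is \emph{rational} if it comes from $H^*(M,U_0;\Q)$.

\paragraph{Difference forms\,:}
Let $E$ be a holomorphic vector bundle of rank $l$ on $M$. Let $\vp$ be an invariant polynomial on $l\times l$ matrices, homogeneous of degree $k$, and $\tilde\vp$ the associated symmetric multilinear form. We call $\vp$ \emph{rational} if it is a polynomial over $\Q$ in the elementary invariant polynomials. Put $c=\sqrt{-1}/2\pi$. For a connection $\na$ with curvature $K$ we set $\vp(\na)=c^k\vp(K)$. For two connections we set
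\begin{equation}\label{diff}
\vp(\na,\na')=k\,c^k\int_0^1\tilde\vp(\na'-\na,K_t,\dots,K_t)\,dt,
\end{equation}
where $K_t$ is the curvature of $(1-t)\na+t\na'$. Then $d\vp(\na,\na')=\vp(\na')-\vp(\na)$, and for any three connections the form
\begin{equation}\label{triple}
\vp(\na,\na')+\vp(\na',\na'')-\vp(\na,\na'')
\end{equation}
is exact.

For connections of type $(1,0)$, the Atiyah forms $\vp^{\rm A}(\na)$ and $\vp^{\rm A}(\na,\na')$ are obtained by replacing each curvature with its $(1,1)$-part. They satisfy the same identities with $\dbar$ in place of $d$. In a holomorphic frame with connection matrix $\theta$ we have $K^{1,1}=\dbar\theta$. If $k=n$, the Atiyah forms coincide with the ordinary ones for reasons of type.

Let $\na_0$ be a connection on $U_0$ with $\vp(\na_0)=0$ and $\na_1$ any connection on $M$. The pair $(\vp(\na_1),\vp(\na_0,\na_1))$ defines a class in $H^{2k}(M,U_0;\C)$, the \emph{localization by $\na_0$}. The exactness of \eqref{triple} shows that this class does not depend on $\na_1$, and that
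\begin{equation}\label{same}
\text{$\na_0$ and $\na_0'$ define the same localization if $\vp(\na_0,\na_0')=0$.}
\end{equation}
The same statements hold for Atiyah forms and $H^{k,k}_{\dbar}(M,U_0)$. If $S$ is compact analytic and $\na_1=\na_0$ outside a regular neighborhood, the localization is represented by the single form $\vp(\na_1)$.

\paragraph{Actions\,:}
A \emph{distribution of corank $q$} on $U_0$ is a holomorphic subbundle $F\subset TM|_{U_0}$ of rank $n-q$. An \emph{action} of $F$ on $E|_{U_0}$ assigns bilinearly a section $\alpha(v,e)$ of $E$ to $C^\infty$ sections $v$ of $F$ and $e$ of $E$. It is required to satisfy
\[
\alpha(fv,e)=f\alpha(v,e),\qquad \alpha(v,fe)=v(f)e+f\alpha(v,e)
\]
for functions $f$, and to be holomorphic for local holomorphic $v$ and $e$. An \emph{$F$-connection} is a connection of type $(1,0)$ with $\na_ve=\alpha(v,e)$. Such connections exist and may be glued by partitions of unity. The action is \emph{flat} if $F$ is involutive and $v\mapsto\alpha(v,\cdot)$ preserves brackets. It is \emph{Hermitian} if some $F$-connection preserves a Hermitian metric $h_0$ on $E|_{U_0}$.

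Let $I_F$ be the ideal generated by the $(1,0)$-forms that annihilate $F$. It has $q$ local generators of degree one, so $I_F^{q+1}=0$.

\begin{lemma}\label{bott}
Let $K$ be the curvature of an $F$-connection. The entries of $K^{1,1}$ lie in $I_F$. If the action is flat, or if the connection preserves a metric, so do those of $K$.
\end{lemma}

\begin{proof}
For a holomorphic section $v$ of $F$ the matrix $\theta(v)$ is holomorphic, so the contraction of $\dbar\theta$ with $v$ vanishes. If the action is flat, $K^{2,0}$ vanishes on $F\times F$. If the connection preserves a metric, $K=K^{1,1}$.
\end{proof}

In particular a Hermitian action of an involutive distribution is flat.

\paragraph{Residues\,:}
Let $k>q$. The difference of two $F$-connections has entries in $I_F$. By Lemma~\ref{bott} and \eqref{same}, any action therefore defines a class $\vp^{\rm A}(E;F)\in H^{k,k}_{\dbar}(M,U_0)$, and a flat action defines a class $\vp(E;F)\in H^{2k}(M,U_0;\C)$. A Hermitian action, together with its metric $h_0$, defines the class
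\[
\vp_{\rm BC}(E;h_0)=[(\vp(h_1),\vp(h_0,h_1))]\in H^{k,k}_{\rm BC}(M,U_0)
\]
of \cite{CSu}. Here $h_1$ is any metric on $M$, $\vp(h_1)$ is the form of its metric connection and $\vp(h_0,h_1)$ is the Bott-Chern form \cite{BC}.

For compact analytic $S$, the Alexander dual of $\vp(E;F)$ is the \emph{residue}. If $k=n$, each of the three classes assigns a \emph{residue number} to every connected component of $S$. It is the integral of $\vp(\na_1)$ near that component, where $\na_1$ is of type $(1,0)$ and agrees with an $F$-connection outside a regular neighborhood. So these numbers coincide whenever they are defined.

\section{A vanishing theorem for several distributions}\label{secvan}

\begin{theorem}\label{several}
Let $S_1,\dots,S_m$ be closed subsets of $M$ and $S$ their intersection. For each $i$, let a distribution $F_i$ of corank $q_i$ act on $E$ over $U_i=M\sm S_i$. Let $\vp$ be an invariant polynomial homogeneous of degree
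\[
k\ge (q_1+1)+\dots+(q_m+1).
\]
Then there is a class in $H^{k,k}_{\dbar}(M,M\sm S)$ whose image in $H^{k,k}_{\dbar}(M,U_i)$ is $\vp^{\rm A}(E;F_i)$ for every $i$.
\end{theorem}

\begin{proof}
Let $\na^i$ be an $F_i$-connection on $U_i$ and $\kappa_i$ the $(1,1)$-part of its curvature. Take a partition of unity $\{\chi_i\}$ on $M\sm S=\bigcup U_i$ subordinate to $\{U_i\}$, and put $\na=\sum\chi_i\na^i$. We claim that, on each $U_i$,
\[
\vp^{\rm A}(\na)=0\qquad\text{and}\qquad\vp^{\rm A}(\na^i,\na)=0.
\]
The first equality says that $\na$ localizes the class at $S$. By \eqref{same}, the second says that this localization has the required images.

Fix $i$ and put $B_j=\na^j-\na^i$ on $U_i\cap U_j$. On $U_i$ we have $\na-\na^i=\sum_{j\ne i}\chi_jB_j$. The $(1,1)$-part of the curvature of $(1-t)\na^i+t\na$ is
\begin{equation}\label{Kt}
K_t^{1,1}=\kappa_i+t\sum_{j\ne i}\chi_j(\kappa_j-\kappa_i)+t\sum_{j\ne i}\dbar\chi_j\wedge B_j ,
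\end{equation}
where the terms of index $j$ are extended by zero outside $U_j$. We expand both forms multilinearly using \eqref{Kt}. By Lemma~\ref{bott}, a non-zero term contains $\kappa_j$ at most $q_j$ times. It contains $\dbar\chi_j\wedge B_j$ at most once for each $j\ne i$. So it has at most
\[
\nu=q_1+\dots+q_m+m-1
\]
curvature arguments. As $k>\nu$, we get $\vp^{\rm A}(\na)=0$.

A term of $\vp^{\rm A}(\na^i,\na)$ has $k-1\ge\nu$ curvature arguments, by \eqref{diff}. If it is non-zero, then $k-1=\nu$ and every $\dbar\chi_j\wedge B_j$ with $j\ne i$ occurs in it. Its first argument is $\chi_jB_j$ for some $j\ne i$, so the same $B_j$ occurs twice. But $\tilde\vp(B_j,B_j,\dots)=0$, since $\tilde\vp$ is symmetric and $B_j$ is a matrix of $1$-forms. This proves the claim.
\end{proof}

\begin{corollary}\label{empty}
If moreover $S_1\cap\dots\cap S_m=\emptyset$, the class $\vp^{\rm A}(E)$ vanishes in $H^{k,k}_{\dbar}(M)$.
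\end{corollary}

Taking $m=2$ and $S_1=S_2$ gives\,:

\begin{corollary}\label{indep}
Let distributions $F$ and $F'$ of coranks $q$ and $q'$ act on $E|_{U_0}$. If $k\ge q+q'+2$, then
\[
\vp^{\rm A}(E;F)=\vp^{\rm A}(E;F').
\]
If $S$ is compact analytic and $k=n$, the two actions have the same residue number at every connected component of $S$.
\end{corollary}

\begin{remark}
{\bf 1.} The bound in Corollary~\ref{empty} is optimal. Put $N=\sum(q_i+1)-1$ and divide the homogeneous coordinates of $\PP^N$ into groups of sizes $q_i+1$. Let $S_i$ be the common zero set of the $i$-th group. Off $S_i$ the bundle $\OO(1)$ is pulled back from $\PP^{q_i}$, so the foliation by fibers acts on it. The $S_i$ have no common point, while $c_1(\OO(1))^N\ne0$.

\smallskip\noindent
{\bf 2.} The proof uses the fact that $K^{1,1}$ depends affinely on the connection. The full curvature does not, and this is why the theorem is stated in Dolbeault cohomology.
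\end{remark}

\section{Line bundles}\label{secline}

Let $L$ be a holomorphic line bundle on $M$ and $\vp=c_1^k$. Here Corollary~\ref{indep} has counterparts in the other two cohomologies.

\begin{theorem}\label{lineBC}
Consider Hermitian actions on $L|_{U_0}$ of distributions of coranks $q$ and $q'$, with metrics $h_0$ and $h_0'$. If $k\ge q+q'+2$, then $\vp_{\rm BC}(L;h_0)=\vp_{\rm BC}(L;h'_0)$.
\end{theorem}

\begin{proof}
Let $\omega$ and $\omega'$ be the Chern forms of the two metrics. Modulo the images of $\de$ and $\dbar$, the Bott-Chern forms satisfy (cf. \cite{BC}, \cite[Section 5]{CSu})
\[
\vp(h_0,h_1)-\vp(h_0',h_1)\equiv\vp(h_0,h_0')\equiv c\,\log\frac{h_0'}{h_0}\ \sum_{j=0}^{k-1}\omega^j\wedge\omega'^{\,k-1-j}.
\]
By Lemma~\ref{bott}, $\omega^{q+1}=\omega'^{\,q'+1}=0$. Every term of the sum vanishes, and the two cocycles differ by a coboundary.
\end{proof}

The next statement is obtained by the product argument of \cite[Section 4]{CSe}.

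\begin{theorem}\label{line}
Let $S$ be compact analytic, and let a foliation $F$ of codimension $q$ act flatly on $L|_{U_0}$. Then $c_1(L)^{q+1}$ has a lifting $\xi\in H^{2q+2}(M,U_0;\Q)$. For any such lifting and any $k\ge2q+2$,
\[
c_1^k(L;F)=\xi^2\smallsmile c_1(L)^{k-2q-2}.
\]
Thus this localization is rational and depends only on $S$ and on $c_1(L)\in H^2(M;\Q)$.
\end{theorem}

\begin{proof}
The class $c_1(L)^{q+1}$ vanishes on $U_0$ over $\C$, hence over $\Q$, so $\xi$ exists. Take a connection on $M$ that is an $F$-connection outside a regular neighborhood, and let $\omega$ be its Chern form. Then $x=c_1^{q+1}(L;F)$ is represented by $\omega^{q+1}$ and $c_1^k(L;F)$ by $\omega^k$. Hence $c_1^k(L;F)=x^2\smallsmile c_1(L)^{k-2q-2}$. The product of two relative classes is unchanged if either factor is replaced with its image in $H^*(M)$. Since $x$ and $\xi$ have the same image, $x^2=\xi\smallsmile x=\xi^2$.
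\end{proof}

\paragraph{Camacho-Sad residues\,:}
Let $X$ be a complex manifold with a singular foliation and $V$ an invariant submanifold. Suppose that the singular set meets $V$ in a compact set $S\ne V$. On $V\sm S$ the foliation restricts to a foliation $F$, whose codimension in $V$ we denote by $q$. The Lie bracket induces a flat action of $F$ on the normal bundle $N_V$, the \emph{Camacho-Sad action} (cf. \cite{L}, \cite{LS}, \cite[Section 6]{CSu}). If $V$ is a hypersurface, $c_1(N_V)$ is the restriction to $V$ of its Thom class. So we have\,:

\begin{corollary}\label{cs}
If $V$ is a hypersurface, its Camacho-Sad residues of degree $k\ge2q+2$ are rational. They are invariant under homeomorphisms of the triple $(X,V,S)$ preserving the orientations of $X$ and $V$.
\end{corollary}

\section{Rationality in higher rank}\label{secrat}

In this section $S$ is compact analytic, $R$ is a regular neighborhood of $S$ and $\vp$ is a rational invariant polynomial homogeneous of degree $k$.

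\subsection{Two lemmas}

\begin{lemma}\label{ext}
Let $E$ and $E'$ be $C^\infty$ complex vector bundles on $M$, identified over $U_0$. Let $\na$ and $\na'$ be connections for them that agree outside $R$. Then the relative class of $\vp(\na)-\vp(\na')$ is rational.
\end{lemma}

\begin{proof}
The class does not depend on the pair of connections. Indeed, for two such pairs the difference forms \eqref{diff} for $E$ and for $E'$ agree outside $R$.

Take embeddings $\iota:E\to M\times\C^N$ and $\iota':E'\to M\times\C^N$, and a function $\chi$ supported in $R$ and equal to $1$ near $S$. The embeddings $(\iota,0)$ of $E$ and $((1-\chi)\iota,\chi\iota')$ of $E'$ in $M\times\C^{2N}$ agree outside $R$. So do the corresponding maps $f$ and $f'$ to the Grassmannian, and we may use the pull-backs of the universal connection. As a smooth singular cochain, the universal characteristic form is $z+\delta b$, with $z$ a rational cocycle. Hence our class is that of
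\[
(f^*z-f'^*z)+\delta(f^*b-f'^*b).
\]
Both differences vanish outside $R$, so the class is rational.
\end{proof}

\begin{lemma}\label{poly}
Let $Q$ be a polynomial of degree at most $k$ in $N$ variables, with rational coefficients. Suppose that $Q-Q(a)$ vanishes to order at least $k-q$ at a point $a\in\C^N$. If $k\ge2q+2$, then $Q(a)$ is rational.
\end{lemma}

\begin{proof}
Let $\sigma$ be an automorphism of the field $\C$. The partial derivatives of $Q$ of orders $1,\dots,k-q-1$ vanish at $a$, hence also at $\sigma(a)$. Put $g(t)=Q((1-t)a+t\sigma(a))$. Then $g'$ has degree at most $k-1$ and vanishes to order at least $k-q-1$ at both $0$ and $1$. Since $2(k-q-1)\ge k$, we have $g'=0$. Thus $\sigma(Q(a))=Q(\sigma(a))=Q(a)$. A complex number fixed by all automorphisms of $\C$ is rational.
\end{proof}

\subsection{Split logarithmic actions}

Let $S=D_1\cup\dots\cup D_m$ be a union of compact reduced hypersurfaces. We write $f_i$ for a local equation of $D_i$.

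\begin{definition}\label{defsplit}
An action of $F$ on $E|_{U_0}$ is \emph{split logarithmic} if, for each $i$, there are a neighborhood $W_i$ of $D_i$, a holomorphic direct sum decomposition of $E|_{W_i}$ with projections $P_{i,a}$, and complex numbers $\lambda_{i,a}$, with the following properties\,:
\begin{enumerate}
\item[(1)] $P_{i,a}$ commutes with $P_{j,b}$ on $W_i\cap W_j$, and with the action on $W_i\cap U_0$.
\item[(2)] Near each $x\in S$ there is a $C^\infty$ connection $\na'$ for $E$ such that
\[
\na'+\sum_{i\,:\,x\in D_i}\ \sum_a\lambda_{i,a}P_{i,a}\,\frac{df_i}{f_i}
\]
is an $F$-connection off $S$.
\end{enumerate}
We call the $\lambda_{i,a}$ the \emph{exponents}.
\end{definition}

Note that nothing is assumed about the behavior of $F$ itself along $S$.

\begin{theorem}\label{split}
Let a foliation $F$ of codimension $q$ have a flat split logarithmic action on $E|_{U_0}$. If $k\ge2q+2$, then $\vp(E;F)$ is rational.
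\end{theorem}

\begin{proof}
Choose compact neighborhoods $R_i\subset W_i\cap R$ of the $D_i$. Let $s_i$ be the canonical section of $\OO(D_i)$. Give this bundle a metric with $\|s_i\|=1$ outside a compact subset of the interior of $R_i$, and put $\theta_i=\de\log\|s_i\|^2$. Then $\theta_i$ is supported in $R_i$, and $\theta_i-df_i/f_i$ is locally $C^\infty$. The form $d\theta_i$ extends to a $C^\infty$ form on $M$. For a family $\nu=(\nu_{i,a})$ of complex numbers we put
\[
\Theta(\nu)=\sum_{i,a}\nu_{i,a}P_{i,a}\,\theta_i .
\]

\smallskip\noindent
\emph{Step 1. There is an $F$-connection $\na_0$ on $U_0$ such that $P_{i,a}$ is parallel on $R_i\cap U_0$ and $\na_0-\Theta(\lambda)$ extends to a $C^\infty$ connection for $E$ on $M$.}

For $x\in M$, let $J$ be the set of $i$ with $x\in R_i$. Take a neighborhood $\Omega$ of $x$ that lies in $W_i$ for $i\in J$, misses $R_i$ for $i\notin J$, and meets only those $D_i$ that contain $x$. After shrinking $\Omega$, choose an $F$-connection $\na$ on $\Omega\cap U_0$, of the form (2) if $x\in S$.

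Let $P$ run over the projections of the common refinement of the decompositions indexed by $J$. Replace $\na$ with $\sum_PP\circ\na\circ P$. By (1), this is an $F$-connection with the same polar term, and it makes $P_{i,a}$ parallel for $i\in J$. Gluing these connections by a partition of unity gives $\na_0$.

\smallskip\noindent
\emph{Step 2. Shifting the exponents.}

Let $\mu=(\mu_{i,a})$ be a family of integers. Near $x\in S$ put
\[
G=\prod_{i\,:\,x\in D_i}\ \sum_af_i^{\,\mu_{i,a}}P_{i,a}.
\]
The sheaves $G\cdot\OO(E)$ do not depend on the equations $f_i$. They glue with $E|_{U_0}$ to a holomorphic bundle $E(\mu)$ on $M$. As the projections occurring in $G$ are parallel near $x$,
\[
G^{-1}\circ\na_0\circ G=\na_0+\sum_{i\,:\,x\in D_i}\ \sum_a\mu_{i,a}P_{i,a}\,\frac{df_i}{f_i}.
\]
Moreover $G$ commutes with $\Theta(\nu)$. It follows from Step 1 that
\[
\na_\mu=\na_0-\Theta(\lambda+\mu)
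\]
extends to a $C^\infty$ connection for $E(\mu)$. It agrees with $\na_0$ outside $R$, so $\vp(\na_\mu)$ represents $\vp(E(\mu);F)$.

\smallskip\noindent
\emph{Step 3. The residues as values of a polynomial.}

Let $K_0$ be the curvature of $\na_0$. The projections commute, and $P_{i,a}$ is parallel on the support of $\theta_i$. So the curvature of $\na_0-\Theta(\nu)$ on $U_0$ is
\[
K(\nu)=K_0-\sum_{i,a}\nu_{i,a}P_{i,a}\,d\theta_i .
\]
Taking $\nu=\lambda$, we see that $K_0$ extends to a $C^\infty$ form on $M$ with values in $\operatorname{End}E$. Hence $\Phi(\nu)=c^k\vp(K(\nu))$ is a polynomial in $\nu$ of degree at most $k$ whose coefficients are $C^\infty$ forms on $M$. They are closed, because $\Phi(\nu)$ is closed on the dense set $U_0$ for every $\nu$.

The coefficient of a monomial of degree $j$ contains $k-j$ factors $K_0$. By Lemma~\ref{bott} it vanishes if $j<k-q$. In particular $\Phi(0)=0$, and all coefficients are supported in $R$. Passing to cohomology, we obtain a polynomial $\rho(\nu)$ with values in $H^{2k}(M,U_0;\C)$. It has degree at most $k$ and vanishes to order at least $k-q$ at $\nu=0$. By Step 2,
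\[
\rho(\lambda+\mu)=\vp(E(\mu);F)
\]
for every integral $\mu$.

\smallskip\noindent
\emph{Step 4. Conclusion.}

Put $Q(\mu)=\rho(\lambda+\mu)-\rho(\lambda)$. By Lemma~\ref{ext}, $Q$ takes rational values at all integral points. So its components with respect to a rational basis of cohomology have rational coefficients. By Step 3,
\[
Q(-\lambda)=-\rho(\lambda)=-\vp(E;F),
\]
and $Q-Q(-\lambda)$ vanishes to order at least $k-q$ at $-\lambda$. Applying Lemma~\ref{poly} to each component completes the proof.
\end{proof}

\begin{remark}
If $k=n$, only $K_0^{1,1}$ contributes to $\Phi(\nu)$. In that case the same proof gives the rationality of the residue numbers without involutivity or flatness.
\end{remark}

\subsection{Hermitian residues}

Now let $S=D_1\cup\dots\cup D_m$ be a compact divisor with simple normal crossings, each $D_i$ being connected. A non-singular foliation on $M$ is \emph{transverse to $S$} if it is transverse to every non-empty intersection of the $D_i$.

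\begin{theorem}\label{herm}
Let $F$ be a non-singular foliation of codimension $q$ on $M$, transverse to $S$. Let $E$ be a holomorphic vector bundle on $M$ of any rank, with a Hermitian action of $F$ over $U_0$. If $k\ge2q+2$, then $\vp(E;F)$ is rational. In particular the Hermitian residue numbers are rational when $n\ge2q+2$.
\end{theorem}

\begin{proof}
We construct another extension $\bar E$ of $E|_{U_0}$ to $M$ for which the action is split logarithmic. It is Deligne's canonical extension \cite{D}, taken along the leaves. Theorem~\ref{split} and Lemma~\ref{ext} then give the result.

\smallskip\noindent
\emph{Local monodromy.}
By transversality, each point of $S$ is the center of a coordinate polydisc $\Omega=\Delta^{n-q}\times\Delta^q$ with the following properties. The leaves are the fibers of the projection $u:\Omega\to\Delta^q$, and the $D_i$ meeting $\Omega$ are defined by coordinates $f_i$ of the first factor. Each local leaf minus $S$ has a free abelian fundamental group, with basis the loops that rotate one $f_i$.

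Parallel transport along the $i$-th loop defines a holomorphic automorphism $T_i$ of $E|_{\Omega\sm S}$. The action is flat, so the $T_i$ commute with it and with each other. Close to $D_i$, the loops defined by two charts lie in the same local leaf and have the same winding numbers, so they define the same $T_i$. Thus $T_i$ is defined on $W_i\sm S$ for a connected neighborhood $W_i$ of $D_i$. By compactness we may shrink the $W_i$ so that $T_i$ and $T_j$ commute wherever both are defined.

The automorphism $T_i$ is unitary for $h_0$. For each integer $j$, the holomorphic functions $\operatorname{tr}T_i^{\,j}$ and $\operatorname{tr}T_i^{-j}$ are therefore complex conjugate, hence constant. So $T_i$ is diagonalizable with constant eigenvalues $\exp(-2\pi\sqrt{-1}\lambda_{i,a})$, where $0\le\lambda_{i,a}<1$. Its spectral projections $P_{i,a}$ are polynomials in $T_i$. They satisfy condition (1) of Definition~\ref{defsplit} over $U_0$. We put $A_i=\sum_a\lambda_{i,a}P_{i,a}$.

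\smallskip\noindent
\emph{The extension.}
Take $\Omega$ small. On the universal covering of $\Omega\sm S$ there is a holomorphic frame $s$ of $E$ annihilated by the action, obtained by transport from a transversal. It is unique up to an invertible matrix depending holomorphically on $u$. Continuation along the $i$-th loop changes $s$ to $T_is$. Hence
\[
e=\Bigl(\prod_if_i^{A_i}\Bigr)s
\]
is a single-valued frame on $\Omega\sm S$, where the product is over the $D_i$ meeting $\Omega$. We declare $e$ to be a frame of $\bar E|_\Omega$.

An endomorphism of $E|_{\Omega\sm S}$ that is holomorphic and commutes with the action also commutes with the local monodromies. It therefore has the same matrix in the frames $s$ and $e$, and this matrix depends only on $u$. So it extends holomorphically to $\bar E|_\Omega$. This applies to the $P_{j,b}$ and the $A_j$.

Changing $s$ multiplies $e$ by an invertible holomorphic matrix. So does multiplying $f_i$ by a unit, or dropping a factor $f_i^{A_i}$ near a point outside $D_i$. Thus the local extensions glue to a bundle $\bar E$. Finally
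\[
\alpha(v,e)=\sum_i\frac{v(f_i)}{f_i}\,A_ie,
\]
so condition (2) holds with $\na'$ the connection that makes $e$ parallel.
\end{proof}

Together with Corollary~\ref{indep}, this gives a statement on actions that need be neither flat nor Hermitian\,:

\begin{corollary}
In the situation of Theorem~\ref{herm}, suppose $k=n\ge2q+2$. Then every action on $E|_{U_0}$ of every distribution of corank at most $n-q-2$ has rational residue numbers.
\end{corollary}

\section{An example}\label{secex}

The following shows that the bound $2q+2$ cannot be lowered in Corollaries~\ref{indep} and~\ref{cs}, or in Theorems~\ref{lineBC}, \ref{line}, \ref{split} and~\ref{herm}. The use of an irrational degenerate member of a pencil of Hermitian forms on an abelian variety is taken from the counterexample in \cite{CSe}.

\begin{theorem}\label{sharp}
Let $q\ge0$ and $q<k\le2q+1$. Let $\vp$ be a non-zero rational invariant polynomial of degree $k$ on $l\times l$ matrices. There exist a projective manifold $V$ of dimension $k$, a smooth divisor $S=D_0\sqcup D_\infty$ and a bundle $E$ of rank $l$ on $V$ with the following properties.
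\begin{enumerate}
\item[\rm(1)] There are two Hermitian actions on $E|_{V\sm S}$ of non-singular foliations of codimension $q$ on $V$, both transverse to $S$.
\item[\rm(2)] Their residue numbers at $D_0$ are $r\sqrt2$ and $-r\sqrt2$, with $r$ a non-zero rational number.
\item[\rm(3)] Each action is the Camacho-Sad action of a singular foliation on a projective manifold containing $V$ as an invariant submanifold.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $C$ be an elliptic curve and $\eta=\gamma\sqrt{-1}\,dz\wedge d\bar z$ its invariant form of volume one. Put $B=C^{k-1}$. To a real symmetric matrix $G$ of size $k-1$ we associate the form
\[
\omega_G=\gamma\sqrt{-1}\sum G_{ij}\,dz_i\wedge d\bar z_j,\qquad\text{so that}\quad \int_B\omega_G^{k-1}=(k-1)!\,\det G .
\]
If $G$ is integral, $\omega_G$ is an integral combination of the pull-backs of $\eta$ by the maps $z_i$ and $z_i+z_j$. It is then the Chern form of a Hermitian line bundle on $B$.

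Put $m=k-1-q$. By hypothesis $m\ge0$ and $2m\le k-1$. Let $G(s)=G_0+sG_1$ be the block diagonal matrix made of $m$ blocks
$\left(\begin{smallmatrix}2&s\\ s&1\end{smallmatrix}\right)$
and an identity block of size $k-1-2m$. Then $\det G(s)=(2-s^2)^m$, and $G(\pm\sqrt2)$ has rank $k-1-m=q$. Let $(A,h_A)$ and $N$ be Hermitian line bundles with Chern forms $\omega_{G_0}$ and $\omega_{G_1}$.

Let $\pi:V\to B$ be the $\PP^1$-bundle obtained by adding a section at infinity $D_\infty$ to the total space of $N$, and let $D_0$ be the zero section. On $V\sm S$ we have the function $t=\log\|w\|^2$, $w\in N$, which satisfies $c\,\dbar\de t=\pi^*\omega_{G_1}$.

\smallskip\noindent
\emph{The actions.}
Put $L=\pi^*A$. For $\lambda=\pm\sqrt2$, give $L|_{V\sm S}$ the metric $h_0=e^{\lambda t}\pi^*h_A$. Its Chern form is $\pi^*\omega_{G(\lambda)}$. The kernel $F_\lambda$ of this form is the pull-back of a linear foliation of codimension $q$ on $B$. It is non-singular on $V$ and contains the fibers of $\pi$, so it is transverse to $S$. The curvature of $h_0$ vanishes on contraction with $F_\lambda$. Hence the metric connection restricts to an action of $F_\lambda$ on $L|_{V\sm S}$, and this action is Hermitian.

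Choose non-zero integers $a_1,\dots,a_l$ such that the value $\vp(a)$ of $\vp$ on the diagonal matrix with these entries is non-zero. Put $E=\bigoplus L^{a_j}$, with the induced actions and metrics. This gives (1).

\smallskip\noindent
\emph{The residues.}
Take a $C^\infty$ function $\chi(t)$ that is constant for $t\le-1$ and equal to $t$ for $t\ge0$. The metric $h_1=e^{\lambda\chi(t)}\pi^*h_A$ extends across $D_0$ and agrees with $h_0$ where $t\ge0$. Its Chern form is
\[
\omega_1=\pi^*\omega_{G_0}+\lambda\chi'(t)\,\pi^*\omega_{G_1}-\lambda\chi''(t)\,c\,\de t\wedge\dbar t .
\]
On a fiber, $c\,\de t\wedge\dbar t=dt\wedge d\arg w/2\pi$. Since $\dim B=k-1$, integration along the fibers gives
\[
\int_{\{t\le0\}}\omega_1^k=-k!\int_{-1}^{0}\lambda\chi''(t)\det G(\lambda\chi'(t))\,dt=-k!\int_0^\lambda(2-s^2)^m\,ds .
\]
Therefore the residue number of $\vp$ at $D_0$ is
\[
-\lambda\cdot\vp(a)\,k!\,2^m\int_0^1(1-x^2)^m\,dx .
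\]
This is a non-zero rational multiple of $\lambda$, with a factor independent of the sign of $\lambda$, and (2) follows.

\smallskip\noindent
\emph{The ambient foliations.}
Let $X=\PP(E\oplus\OO)$ be the projective completion of the total space of $E$, and identify $V$ with the zero section. Let $\theta$ be the connection form of $h_0$ in a local holomorphic frame of $L$ on $V$. It has a logarithmic pole along $S$. So $\theta(v)$ is holomorphic for every local holomorphic section $v$ of $F_\lambda$ that is tangent to $S$. In the corresponding fiber coordinates $\zeta_j$ of $E$, the horizontal lift of $v$ is
\[
\tilde v=v-\theta(v)\sum_ja_j\zeta_j\frac{\de}{\de\zeta_j},
\]
and it extends holomorphically to the fibers of $X$.

By flatness these lifts generate a singular foliation on $X$ leaving $V$ invariant. Its singular set meets $V$ exactly in $S$. Along $V$ we have
\[
\Bigl[\tilde v,\frac{\de}{\de\zeta_j}\Bigr]=a_j\theta(v)\frac{\de}{\de\zeta_j}.
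\]
Thus its Camacho-Sad action on $N_V=E$ is the given one, which proves (3).
\end{proof}

For $q=1$, $k=3$ and $E=L$, the manifold $V$ is a $\PP^1$-bundle over $C\times C$, and the two residue numbers of $c_1^3$ at $D_0$ are $\mp8\sqrt2$. In general, combining Theorem~\ref{sharp} with Corollary~\ref{cs}, we conclude that the Camacho-Sad residues of $c_1^k$, $k>q$, are rational for all invariant hypersurfaces if and only if $k\ge2q+2$.

\begin{thebibliography}{99}

\bibitem{ABST} M. Abate, F. Bracci, T. Suwa and F. Tovena, \emph{Localization of Atiyah classes}, Rev. Mat. Iberoam. {\bf 29} (2013), 547--578.

\bibitem{BB} P. Baum and R. Bott, \emph{Singularities of holomorphic foliations}, J. Differential Geom. {\bf 7} (1972), 279--342.

\bibitem{BC} R. Bott and S. S. Chern, \emph{Hermitian vector bundles and the equidistribution of the zeroes of their holomorphic sections}, Acta Math. {\bf 114} (1965), 71--112.

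\bibitem{CaS} C. Camacho and P. Sad, \emph{Invariant varieties through singularities of holomorphic vector fields}, Ann. of Math. {\bf 115} (1982), 579--595.

\bibitem{CSe} M. Corr\^ea and J. Seade, \emph{The Baum-Bott rationality conjecture}, arXiv:2612.39149.

\bibitem{CSu} M. Corr\^ea and T. Suwa, \emph{Localization of Bott-Chern classes and Hermitian residues}, J. London Math. Soc. {\bf 101} (2020), 349--372.

\bibitem{D} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. {\bf 163}, Springer, 1970.

\bibitem{EV} H. Esnault and E. Viehweg, \emph{Logarithmic de Rham complexes and vanishing theorems}, Invent. Math. {\bf 86} (1986), 161--194.

\bibitem{L} D. Lehmann, \emph{R\'esidus des sous-vari\'et\'es invariantes d'un feuilletage singulier}, Ann. Inst. Fourier {\bf 41} (1991), 211--258.

\bibitem{LS} D. Lehmann and T. Suwa, \emph{Residues of holomorphic vector fields relative to singular invariant subvarieties}, J. Differential Geom. {\bf 42} (1995), 165--192.

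\bibitem{O} M. Ohtsuki, \emph{A residue formula for Chern classes associated with logarithmic connections}, Tokyo J. Math. {\bf 5} (1982), 13--21.

\bibitem{S} T. Suwa, \emph{Indices of Vector Fields and Residues of Singular Holomorphic Foliations}, Hermann, Paris, 1998.

\end{thebibliography}

\end{document}
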